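# Counting ducks on the two-torus: arbitrary slow curves, measure and category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the slow curve of a slow-fast system on the two-torus restricts the number of limit cycles. Suppose the curve has $n$ folds and its projection to the slow circle has $k\ge1$ gaps. For almost every system, at most $n-2k+2$ cycles close up after one pass along the slow direction, and this bound is sharp. For $k\ge2$ there is no such bound for topologically generic systems. This proves two conjectures of Schurov and Solodovnikov and shows that both fail in the metric sense. For cycles making several passes there is no geometric bound in either sense.

## 1. Introduction

We study slow-fast systems
$$\dot x=f(x,y,\varepsilon),\qquad \dot y=\varepsilon g(x,y,\varepsilon),\qquad (x,y)\in\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2,\tag{1}$$
with smooth $f$ and $g>0$. The equilibria of the fast motion form the *slow curve* $M=\{f(x,y,0)=0\}$. A *canard*, or duck, follows both an unstable and a stable part of $M$ over distances that do not shrink with $\varepsilon$.

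In the plane, canard cycles require an auxiliary parameter. Guckenheimer and Ilyashenko [GI] discovered that on the torus $\varepsilon$ itself can play this role, and Schurov [S1] proved that this is generic for convex slow curves. The reason is as follows. If $M$ misses some fibres $\{y=\mathrm{const}\}$, a trajectory makes about $1/\varepsilon$ turns while crossing them. As $\varepsilon$ varies, the accumulated angle takes all values, so a trajectory leaving a stable branch can land on an unstable one.

How many cycles can be produced in this way? Call the number of passes of a closed trajectory along the $y$-circle its *period*. It is natural to fix the period, since generic families of circle diffeomorphisms with varying rotation number have arbitrarily many periodic orbits [Sh]. The known upper bound is the following.

**Theorem 1** (Schurov [S2]). *Let the slow curve of a generic system (1) be connected and lie inside a fundamental square. Then for small $\varepsilon$ there are no more limit cycles of period one than folds of the curve. This bound is attained on an open set of systems.*

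Schurov and Solodovnikov [SS] showed that no such bound holds for period two, even if the curve is convex. They then turned to disconnected curves, which arise in the model of the Josephson junction [KRS]. For curves with two components whose projections are disjoint, they made two conjectures about locally topologically generic systems:

1. any prescribed number of canard cycles of period one can occur for arbitrarily small $\varepsilon$;
2. two *grand canards*, that is, trajectories passing from a stable branch to an unstable one, coexist for arbitrarily small $\varepsilon$.

They outlined a Baire category argument for the second conjecture and attributed it to V. Kleptsyn.

We treat all nondegenerate slow curves at once. The answer depends on the meaning of "generic". Each gap in the projection of $M$ carries its own angle, and a grand canard crosses the gap only if this angle is exponentially close to a multiple of $2\pi$. The parameter $\varepsilon$ can tune one angle. Tuning two at once is a Liouville-type condition, which holds on a residual set of measure zero. Off this set the geometric bound survives, and on it the bound can fail by an arbitrary amount.

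Several ideas come from earlier work. Counting cycles through trajectories with multiplier one, and the use of contours, are from [GI, S2]. Our proofs of the conjectures follow the plan of [SS]. Compositions of slow relation functions are also familiar from planar canard cycles with several breaking parameters [DR, MR]. Normally hyperbolic disconnected curves were studied in [HJ]. The main new ingredients are $C^1$ asymptotics of the angles, which control their resonances, and a count of cycles valid for every slow curve. We prove all the estimates that we use.

## 2. Main results

Dividing by $g$, we write (1) as
$$\varepsilon\,\frac{dx}{dy}=f(x,y,\varepsilon).\tag{2}$$
The space of systems is $C^\infty(\mathbb T^2\times[0,1])$. We draw $x$ vertically and $y$ horizontally, and put $f_0=f|_{\varepsilon=0}$ and $\lambda=\partial_xf_0|_M$. The *stable* and *unstable* parts of $M$ are $\{\lambda<0\}$ and $\{\lambda>0\}$.

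**Definition 1.** A nonempty slow curve is *nondegenerate* if $\partial_x^2f_0\ne0$ and $\partial_yf_0\neq0$ at every point where $\lambda=0$, and no two such points (*folds*) lie on one fibre. A *zone* is a maximal open arc of the $y$-circle over which $M$ has no points. We denote the number of folds by $n$ and the zones by $Z_1,\dots,Z_k$. The closed arcs between the zones are *strips*. A point of a strip is *regular* if no fold lies over it.

As $y$ grows, a pair of branches of $M$ is either born or dies at each fold.

A *stable path* moves to the right along the stable part of $M$. If its branch dies inside a strip, the path drops along the fibre, in the direction of the fast motion, to the next point of $M$, which is stable. At the right end of a strip it skips the zone and resumes on the stable branch born at the left end of the next strip. *Unstable paths* are defined in the same way with time reversed.

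Let $c$ lie in a zone. A *contour with switch $\eta$* consists of an unstable path over $[c,\eta)$ and a stable path over $(\eta,c+2\pi]$. Its integral is $\Lambda=\int\lambda\,dy$, where zones contribute nothing.

**Definition 2.** A system is *nondegenerate* if its slow curve is nondegenerate and $\Lambda\ne0$ for every contour whose switch lies under a fold.

The last condition consists of finitely many inequalities. They can be achieved by multiplying $f$ by a function close to $1$. Thus nondegenerate systems form an open dense subset of the systems that have a slow curve.

Define the *actions* of the zones by
$$A_i=\int_{Z_i}\frac{dy}{T(y)}\ne0,\qquad T(y)=\int_0^{2\pi}\frac{dx}{f_0(x,y)}.$$
Lemma 5 will show that in a smooth family $f_\tau$ of nondegenerate systems they are $C^1$, with
$$\partial_\tau A_i=\int_{Z_i}\frac1{T^2}\int_0^{2\pi}\frac{\partial_\tau f_0}{f_0^2}\,dx\,dy.\tag{3}$$

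**Definition 3.** A smooth family of nondegenerate systems, with $\tau$ in a domain of $\mathbb R^d$, is *transversal* if $(\tau,R)\mapsto R\cdot(A_1,\dots,A_k)(\tau)$ is a submersion for $R>0$.

For $k=1$ this is no restriction, and a single system is a transversal family. By (3), every nondegenerate system with $k\ge1$ lies in a transversal family: add $\sum\tau_i\chi_i(y)$, where $\chi_i$ is a bump function supported in $Z_i$.

**Definition 4.** A *canard segment* is a horizontal segment $\{\xi\}\times Y$ disjoint from $M$, where $Y$ is a compact interval of regular points. *Canard cycles* are limit cycles crossing a canard segment that does not depend on $\varepsilon$.

Next, fix vertical segments $J_i^-$ and $J_i^+$ over regular points of the strips preceding and following $Z_i$. Each must meet $M$ at a single interior point, stable for $J_i^-$ and unstable for $J_i^+$. A *grand canard* of $Z_i$ is a trajectory going from $J_i^-$ across $Z_i$ to $J_i^+$.

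We say that a property holds *on a sequence of intervals* if it holds for all $\varepsilon$ in some sequence of intervals accumulating at $0$.

**Theorem A.** *For every transversal family with $k\ge1$ there is a set $E$ of parameters, of Hausdorff dimension at most $d-1$ and empty if $k=1$, such that for each $\tau\notin E$:*

1. *for all small $\varepsilon$ there are at most $n-2k+2$ closed trajectories of period one;*
2. *on a sequence of intervals there is a hyperbolic attracting canard cycle of period one.*

*For each $k\ge1$ and each even $n\ge2k$ there is a nonempty open set of systems with $k$ zones and $n$ folds in which the bound is attained. More precisely, in any transversal family inside this set, it is attained on a sequence of intervals for every $\tau\notin E$.*

**Theorem B.** *Let $M$ be any nondegenerate slow curve with $k\ge2$, and let $l\in\mathbb N$. There is an open set $\mathcal U$ of nondegenerate systems, containing one with slow curve $M$, with the following property. The systems having at least $l$ hyperbolic canard cycles of period one on a sequence of intervals are residual in $\mathcal U$, and in every transversal family inside $\mathcal U$.*

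**Theorem C.** *Near any nondegenerate system with $k\ge2$, the systems for which all zones have grand canards simultaneously on a sequence of intervals are residual. The same holds within every transversal family of nearby systems. However, if $\tau\notin E$ and $\varepsilon$ is small, at most one zone has a grand canard.*

Theorems B and C contain the two conjectures of [SS], for both contractible and noncontractible components. If $M$ consists of two convex ovals with disjoint projections, a topologically generic system in $\mathcal U$ reaches $l$ cycles of period one, while almost every system in $\mathcal U$ has at most two for small $\varepsilon$.

The remaining cases are as follows.

**Theorem D.** *Let $M$ be any nondegenerate slow curve with $k\ge1$, and let $l\in\mathbb N$. There is an open set of nondegenerate systems, containing one with slow curve $M$, with the following property. In any transversal family inside it, for every $\tau\notin E$ and every $q\ge2$, there are at least $l$ hyperbolic canard cycles of period $q$ on a sequence of intervals. Systems with this property are also residual in the open set.*

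**Proposition 1.** *Let the slow curve be nondegenerate with $k=0$. Then for small $\varepsilon$ there are no canard cycles, and there are no more closed trajectories than points of $M$ on any regular fibre.*

So for $k\ge1$ the slow curve imposes the following bounds on the number of cycles.

| | period 1, $k=1$ | period 1, $k\ge2$ | period $q\ge2$ |
|---|---|---|---|
| almost every system | $n$ | $n-2k+2$ | none |
| topologically generic system | $n$ | none | none |

**Remark 1.** The open sets above are defined by conditions on $f_0$, so they contain trigonometric polynomials. Near such a polynomial, the polynomials of a sufficiently high fixed degree form a transversal family: approximate $\chi_i$ in (3). Hence the contrast between measure and category already occurs in finite-dimensional polynomial families.

**Remark 2.** Consider the Josephson-type equation $\varepsilon x'=h(x)+B+b\cos y$, where it is nondegenerate and has two zones, with $f_0$ of opposite signs. Then $A_1>0>A_2$, and both increase with $B$ by (3). So $B$ alone is a transversal parameter, and the exceptional values of $B$ have Hausdorff dimension zero.

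Section 3 proves the results modulo two approximation lemmas, which are established in Section 4. Section 5 states what remains open.

## 3. Proof of the main results

### 3.1. Settings and notation

All limits are taken along sequences $f_m\to f$, $\varepsilon_m\to0$, where $f$ is nondegenerate. A "solution" is a sequence of real-valued solutions of the corresponding equations (2). We suppress the index $m$, while $M$, $\lambda$ and the paths refer to the limit system. An estimate that holds along all sequences of a given kind is uniform.

A solution *follows* a path over an interval if it converges to the path modulo $2\pi$ at all regular interior points. Every statement below has a time-reversed version, which we use without comment.

The transition map from $\{y=y_1\}$ to $\{y=y_2\}$ has derivative $\exp\big(\varepsilon^{-1}\int_{y_1}^{y_2}f_x\,dy\big)$, the integral being taken along the solution. Where $f\ne0$, differentiating $f$ along the solution gives
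$$\frac1\varepsilon\int_{y_1}^{y_2}f_x\,dy=\Big[\log|f|\Big]_{y_1}^{y_2}-\int_{y_1}^{y_2}\frac{f_y}f\,dy.\tag{4}$$
We write $P$ for the Poincaré map over one pass.

### 3.2. Preliminary results

**Lemma 1.**

*(a) Suppose a solution is bounded away from the unstable part of $M$ at ordinates converging to a regular point. Then it follows a stable path from there to the end of the strip.*

*(b) After passing to a subsequence, each strip contains a point $\eta$ such that the solution follows an unstable path to the left of $\eta$ and a stable path to the right. If $\eta$ is regular, the two paths end at adjacent points of the fibre, and the solution crosses a canard segment between them at an ordinate tending to $\eta$.*

*(c) Along this subsequence, $\int f_x\,dy$ converges to the integral of $\lambda$ over these paths, uniformly in the limits of integration.*

*Proof.* (a) Over an interval of regular points, the solution enters any given band around a stable branch within time $O(\varepsilon)$ and stays there, because the field points into the band. The same trapping works under a fold if the branch does not die there.

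Suppose the branch dies inside the strip. Take the arc of the fibre that starts just behind the fold and ends just beyond the next point of $M$ in the direction of the fast motion. A thin rectangle around this arc traps the solution. To the right of the fold it contains a single branch, the one prescribed by the stable path.

(b) Choose a subsequence converging on a countable dense set of regular points. If the limit at such a point is not an unstable point of $M$, then (a) applies to the right of it. Otherwise the reversed form of (a) applies to the left. Let $\eta$ separate the two cases.

If $\eta$ is regular, draw a short horizontal segment through each arc of its fibre between consecutive points of $M$. These segments can be crossed only from the unstable side to the stable side. The solution leaves its unstable branch through one of them and is then trapped near the adjacent stable branch.

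(c) On strips this is bounded convergence. On compact subintervals of zones the integral is $O(\varepsilon)$ by (4). Since $f_x$ is bounded, the claim follows. ∎

*Proof of Proposition 1.* For $k=0$, Lemma 1 applies to any interval of the $y$-axis. Let $U^-$ and $U^+$ be small neighbourhoods of the stable and the unstable points on a regular fibre. For small $\varepsilon$, the map $P$ sends the complement of $U^+$ into $U^-$ with derivative less than $1/2$. Likewise $P^{-1}$ sends the complement of $U^-$ into $U^+$ with derivative less than $1/2$.

So a periodic orbit lies entirely in $U^-$ or entirely in $U^+$, and each component of these sets contains at most one periodic point. A trajectory crossing a canard segment meets both sets, so it is not closed. ∎

From now on $k\ge1$.

**Lemma 2.** *Let a solution $x$ follow a stable path over $(\eta,c')$. Let $\tilde x$ be a solution such that $u=x-\tilde x$ tends to zero on an interval $(\eta,\eta+\delta)$ inside a strip. Then, uniformly on $[\eta,c']$,*
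$$\varepsilon\log|u(y)|\le\int_\eta^y\lambda\,dy+o(1).$$
*Equality holds if the solutions are bounded away from each other at ordinates arbitrarily close to $\eta$.*

*Proof.* The derivative of $\varepsilon\log|u|$ is the mean of $f_x$ between the two solutions, so it is bounded. Hence $\varepsilon\log|u(\eta)|\le o(1)$, with equality in the last case of the lemma. On $(\eta,\eta+\delta)$ the mean tends to $\lambda$. This proves the claim there and gives $|u(\eta+\delta)|\le e^{-2\kappa/\varepsilon}$ for some $\kappa>0$.

As long as $|u|\le e^{-\kappa/\varepsilon}$, the mean differs by $o(1)$ from the value of $f_x$ on $x$. The integral of the latter converges uniformly to a nonincreasing function. So this bound on $u$ never fails, and the claim holds up to $c'$. ∎

We now define the angle of a zone. Fix $c_i\in Z_i$, a point of the stable branch just before $Z_i$, and a point of the unstable branch just after it. Let $\gamma_i^-$ and $\gamma_i^+$ be the solutions through these points. We keep the same points for all nearby systems. The *phase* of $Z_i$ is
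$$\theta_i=\vartheta_i(\gamma_i^-(c_i))-\vartheta_i(\gamma_i^+(c_i)),\qquad \vartheta_i(x)=\frac1{T(c_i)}\int_0^x\frac{dx}{f_0(x,c_i)}.$$
The function $\vartheta_i$ is increasing, and $\vartheta_i(x+2\pi)=\vartheta_i(x)+1$.

A zone is *resonant* along a sequence if $\operatorname{dist}(\theta_i,\mathbb Z)\le e^{-\delta/\varepsilon}$ for some $\delta>0$ and all large $m$. It is *non-resonant* if it is resonant along no subsequence. Along a suitable subsequence, each zone is of one of these two kinds.

**Lemma 3.** *If $x$ follows a stable path over an interval ending at $Z_i$, then*
$$x(c_i)=\gamma_i^-(c_i)+O(e^{-\kappa/\varepsilon})\pmod{2\pi},$$
*where $\kappa>0$ depends only on the interval. If $x$ also follows an unstable path just after $Z_i$, then $Z_i$ is resonant. Consequently, a solution following a stable path continues to follow it across every non-resonant zone.*

*Proof.* Near the end of the strip there is only one stable branch, so the first claim follows from Lemma 2. Together with its reversed form, it gives the second. If the zone is non-resonant, the point $\eta$ of Lemma 1(b) in the next strip must be the left end, whichever subsequence is chosen. ∎

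### 3.3. Approximation of the transition maps and the phases

Let $\{\xi\}\times Y$ be a canard segment between an unstable branch $r$ and the adjacent stable branch $a$. Let $c<Y<c'$, where $c$ and $c'$ lie in zones. For $\eta\in Y$ put
$$S^+(\eta)=\int_c^\eta\lambda\,dy,\qquad S^-(\eta)=-\int_\eta^{c'}\lambda\,dy,$$
integrating along the unstable path through $r$ and the stable path through $a$ respectively. The function $S^+$ increases and $S^-$ decreases.

Let $x(y;\eta)$ be the solution through $(\xi,\eta)$. Let $\alpha$ be the solution through a fixed point of $r$ just to the right of $Y$, and $\beta$ the solution through a fixed point of $a$ just to the left of $Y$. We choose the lifts so that $\xi$ lies between the adjacent branches $r$ and $a$.

**Lemma 4.** *If all zones lying wholly between $c$ and $c'$ are non-resonant, then in $C^1(Y)$*
$$-\varepsilon\log|x(c;\eta)-\alpha(c)|\to S^+,\qquad-\varepsilon\log|x(c';\eta)-\beta(c')|\to S^-,$$
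$$H(\eta):=\int_c^{c'}f_x(x(y;\eta),y,\varepsilon)\,dy\to S^+-S^-.$$

Call $\varphi=S^-\circ(S^+)^{-1}$ the *slow relation*. It is decreasing. By Lemma 4, the transition map $F$ from $c$ to $c'$ satisfies
$$F\big(\alpha(c)\pm e^{-s/\varepsilon}\big)=\beta(c')\mp e^{-\varphi_\varepsilon(s)/\varepsilon},\qquad \varphi_\varepsilon\to\varphi,\qquad\varepsilon\log F'\to s-\varphi(s).\tag{5}$$
Both limits hold in $C^1$ as functions of $s$, on compact subsets of the interior of $S^+(Y)$. We call $s$ the *depth*.

The upper signs apply if $r<\xi<a$, and the lower signs otherwise. If the fibres over $Y$ contain only two points of $M$, both versions hold modulo $2\pi$, with the same $\alpha$, $\beta$ and $\varphi$.

**Lemma 5.** *In a smooth family of nondegenerate systems, regard $\theta_i$ as a function of $\tau$ and $R=1/\varepsilon$. Then $A_i$ is $C^1$, formula (3) holds, and as $R\to\infty$, locally uniformly in $\tau$,*
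$$\theta_i/R\to A_i,\qquad\partial_R\theta_i\to A_i,\qquad R^{-1}\partial_\tau\theta_i\to\partial_\tau A_i.$$

### 3.4. Resonances

Fix a transversal family. Cover its parameter domain by countably many small cubes, on each of which the phases are defined. Let $E$ be the set of those $\tau$ for which two different zones of $f_\tau$ are resonant along one sequence $\varepsilon_m\to0$. For $k=1$ this set is empty.

**Lemma 6.** *The Hausdorff dimension of $E$ is at most $d-1$.*

*Proof.* Fix $i\neq j$ and a small cube. Let $\nu$ be an integer with the sign of $A_j$ and with $|\nu|$ large. By Lemma 5, the equation $\theta_j(\tau,R)=\nu$ has a unique large solution $R_\nu(\tau)$, and $R_\nu/\nu\to1/A_j$. Put $g_\nu(\tau)=\theta_i(\tau,R_\nu(\tau))/\nu$. Then $g_\nu\to A_i/A_j$, and
$$\partial_\tau g_\nu=\frac1\nu\Big(\partial_\tau\theta_i-\frac{\partial_R\theta_i}{\partial_R\theta_j}\,\partial_\tau\theta_j\Big)\longrightarrow\partial_\tau\frac{A_i}{A_j}.$$
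The limit is nonzero by transversality. Subdividing the cube, we may assume that one partial derivative of $g_\nu$ is bounded away from zero, uniformly in large $|\nu|$.

Suppose both zones are resonant for $f_\tau$ along a sequence. The derivatives $\partial_R\theta_i$ and $\partial_R\theta_j$ are bounded and bounded away from zero. Hence for some rational $\delta>0$,
$$|g_\nu(\tau)-p/\nu|\le e^{-\delta|\nu|}$$
for infinitely many $\nu$ and suitable integers $p$.

For a given $\nu$ only $O(|\nu|)$ values of $p$ are possible. Each defines a layer covered by $O(e^{(d-1)\delta|\nu|})$ cubes of side $e^{-\delta|\nu|}$. The series $\sum_\nu|\nu|e^{(d-1-s)\delta|\nu|}$ converges for every $s>d-1$, which proves the lemma. ∎

The next lemma joins prescribed solutions across a set $\mathcal I$ of zones. For $i\in\mathcal I$, let $x_i^-$ be the solution through a fixed point lying before $Z_i$ and off the unstable part of $M$. Let $x_i^+$ be the solution through a fixed point lying after $Z_i$ and off the stable part. We assume that both points lie over regular ordinates and that no zone of $\mathcal I$ separates them from $Z_i$. Let $\Delta_i\in(-\pi,\pi]$ be $x_i^-(c_i)-x_i^+(c_i)$ reduced modulo $2\pi$.

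**Lemma 7.**

*(a) Let $\mathcal I=\{i\}$, $\tau\notin E$, and let $\delta>0$ be small. There is a sequence of closed intervals of $\varepsilon$ ("windows") accumulating at $0$, along which the other zones are non-resonant. On each window $\Delta_i$ is continuous, and at the two ends it has opposite signs and modulus at least $e^{-\delta/\varepsilon}$.*

*(b) For any $\mathcal I$ and any $\tau_0$ there is a sequence $(\tau_m,\varepsilon_m)\to(\tau_0,0)$ along which the zones outside $\mathcal I$ are non-resonant and $\Delta_i=0$ for all $i\in\mathcal I$.*

*Proof.* If the zones outside $\mathcal I$ are non-resonant, Lemmas 1(a) and 3 give
$$\Delta_i=\gamma_i^-(c_i)-\gamma_i^+(c_i)+O(e^{-\kappa/\varepsilon})\pmod{2\pi},\tag{6}$$
with $\kappa>0$ determined by the chosen points. Take $\delta<\kappa$.

(a) Let $\theta_i=\nu\in\mathbb Z$ at $R=R_\nu$, and define a window by $|\theta_i-\nu|\le e^{-\delta R_\nu/2}$. It is an interval by Lemma 5. The zone $Z_i$ is resonant along the windows, so the others are non-resonant because $\tau\notin E$. Now apply (6).

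(b) Choose $k-1$ coordinates of $\tau$ whose columns in $\partial_\tau A(\tau_0)$, together with $A(\tau_0)$, form an invertible matrix. Freeze the other coordinates. For large $R_0$, use the variables $R_0(\tau-\tau_0)$ and $R-R_0$. By Lemma 5, the derivative of $\theta=(\theta_1,\dots,\theta_k)$ in these variables converges to that matrix, uniformly on bounded sets.

Hence $\theta$ has a continuous inverse on the cube of side $4$ centred at $\theta(\tau_0,R_0)$, and on this cube $\tau-\tau_0=O(1/R_0)$ and $R-R_0=O(1)$. Inside the cube, fix half-integer values of $\theta_i$ for $i\notin\mathcal I$. For $i\in\mathcal I$, let $\theta_i$ vary within $e^{-\delta R_0}$ of an integer.

By (6), each $\Delta_i$ is continuous on the resulting box and has opposite signs on the $i$th pair of faces. The Poincaré–Miranda theorem gives a common zero of the $\Delta_i$. Let $R_0\to\infty$. ∎

### 3.5. Proof of Theorem A modulo the approximation lemmas

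Fix $c$ in a zone. A *jump* consists of a regular point $\eta\in(c,c+2\pi)$ and an arc of its fibre between adjacent points $r$ (unstable) and $a$ (stable) of $M$. A jump determines a contour, and hence a value of $\Lambda$.

**Step 1.** *At most $n-2k+2$ jumps have $\Lambda=0$.*

As $\eta$ moves through regular points, $d\Lambda/d\eta=\lambda(r)-\lambda(a)>0$. At a birth inside a strip, one arc $r\to a$ is replaced by three arcs $r\to a'$, $r'\to a'$ and $r'\to a$. The unstable path through $r'$ drops back to $r$. So $\Lambda$ extends continuously from the family of jumps $r\to a$ to the family $r'\to a$, and two new families begin. Two families also begin at the left end of each strip. Deaths are described by reversing time.

Thus the jumps form *strands*, two of which start at each of the $n/2$ births. Along each of these $n$ strands $\Lambda$ is continuous and strictly increasing, so it vanishes at most once.

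Number the strips from left to right. Let $\Lambda_{j-1}$ and $\Lambda_j$ be the integrals of the contours with switch at the left and the right end of the $j$th strip. Then $\Lambda_0<\Lambda_1<\dots<\Lambda_k$ and $\Lambda_0<0<\Lambda_k$. For all strips but one, either $\Lambda_{j-1}>0$ or $\Lambda_j<0$. In the first case, the two strands starting at the left end have no zeros. In the second, the two strands finishing at the right end have none. This removes $2(k-1)$ strands.

**Step 2.** *The upper bound.*

Let $\tau\notin E$ and $N=n-2k+3$. Suppose there are $N$ closed trajectories of period one along a sequence $\varepsilon_m\to0$. After passing to a subsequence, all zones except possibly one are non-resonant. Put the section $y=c$ in the remaining zone.

By Rolle's theorem there are $N$ distinct points of this section at which $P'=1$. Pass to a further subsequence. By Lemmas 1 and 3, the solution through each of these points follows a contour over $[c,c+2\pi]$, and by Lemma 1(c) this contour has $\Lambda=0$. By Definition 2 its switch is regular, so it corresponds to a jump.

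By Step 1, two of the solutions correspond to the same jump. They cross the same canard segment at different points, and the function $H$ of Lemma 4 vanishes at both. But $H'\to\lambda(r)-\lambda(a)>0$ uniformly on the segment. This contradiction proves assertion 1.

**Step 3.** *An attracting canard cycle.*

Since $\Lambda_0<0$, some jump near the left end of the first strip has $\Lambda<0$. Take a point of its arc. Apply Lemma 7(a) to the solution through this point and to the translate of that solution by $2\pi$ in $y$. In each window the solution closes up for some $\varepsilon$. Its multiplier is $e^{(\Lambda+o(1))/\varepsilon}<1$, so the cycle is hyperbolic and persists on an interval of $\varepsilon$. This proves assertion 2.

**Step 4.** *Sharpness.*

Put $p=n/2-k+1$, and place a small convex oval in every strip except the first. If $p=1$, do the same in the first strip. Then the cycle of Step 3 forces a second one.

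For $p\ge2$ we adapt the staircase construction of [S2]. In the first strip take a closed curve with unstable and stable branches $r_1<a_1<\dots<r_p<a_p$ over a middle point $y_*$. From left to right, its folds are as follows:

- the pair $(r_1,a_p)$ is born;
- the pairs $(a_j,r_{j+1})$ are born at $b_j<y_*$, in the order $j=p-1,\dots,1$;
- the pairs $(r_{j+1},a_{j+1})$ die at $d_j>y_*$, in the order $j=1,\dots,p-1$;
- the pair $(r_1,a_1)$ dies.

The unstable path through $r_{j+1}$ joins $r_1$ at $b_j$, and the stable path through $a_{j+1}$ joins $a_1$ at $d_j$. Put $U_j=\int_c^{b_j}\lambda\,dy$ along $r_1$, and $V_j=-\int_{d_j}^{c+2\pi}\lambda\,dy$ along the path through $a_1$.

Multiplying $f$ by a positive function, we can prescribe $|\lambda|$ on any disjoint compact arcs of branches. We arrange that
$$U_1>V_1>U_2>\dots>U_{p-1}>V_{p-1},$$
and that the integrals of $|\lambda|$ along every branch over $(b_1,y_*)$ and over $(y_*,d_1)$ exceed $U_1$. These conditions are open.

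Let $\alpha_j$ be the value at $c$ of the solution through $(r_j,y_*)$. Let $\beta_j$ be the value at $c+2\pi$ of the solution through $(a_j,y_*)$. On the windows of Lemma 7(a), Lemma 2 gives
$$\alpha_{j+1}-\alpha_1=e^{-(U_j+o(1))/\varepsilon},\qquad\beta_{j+1}-\beta_1=e^{-(V_j+o(1))/\varepsilon}.$$
Each window contains an $\varepsilon$ with $\beta_1=(\alpha_1+\alpha_2)/2$ modulo $2\pi$. After shifting all $\beta_j$ by one multiple of $2\pi$, we get
$$\alpha_1<\beta_1<\alpha_2<\dots<\alpha_p<\beta_p<\alpha_{p+1}:=\alpha_1+2\pi,$$
with all gaps at least $e^{-(U_1+o(1))/\varepsilon}$.

Consider a solution through a fixed point between $r_j$ and $a_j$ over $y_*$. By Lemma 2, it meets the two sections at distances from $\alpha_j$ and $\beta_j$ that are much smaller than these gaps. For a point between $a_j$ and the next unstable branch, the same holds with $\alpha_{j+1}$ and $\beta_j$.

So the displacement of the corresponding lift of $P$ changes sign $2p=n-2k+2$ times around the circle. This persists for nearby $\varepsilon$. ∎

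### 3.6. Proof of Theorems B and C

We first construct a suitable slow relation. Take a smooth function $\psi$ supported in $[1/2,3/2]$, with $|\psi|<1/2$, $|\psi'|<1$ and at least $l$ simple zeros. For large $L$ put
$$\varphi(L+u)=L-u+\psi(u),\qquad|u|\le2.\tag{7}$$
This function is decreasing and fixes $L$. For $u\in[1/2,3/2]$ we have $\varphi(\varphi(L+u))=L+u-\psi(u)$. Hence $\varphi\circ\varphi$ has at least $l$ hyperbolic fixed points to the right of $L$.

Any strip can realize (7) without a change of $M$. Just after its left end, choose an interval of regular points with two branches, and a smaller interval $Y$ inside it. Multiply $f$ by a positive function so that:

- $\lambda$ has integral $4$ along the unstable branch over $Y$;
- $S^+=L-2$ at the left end of $Y$, and $S^-=L-2$ at the right end;
- $\lambda=(\varphi\circ S^+)'$ on the stable branch over $Y$.

For large $L$, the second condition is achieved by enlarging $|\lambda|$ on the margins of $Y$. Then $S^-=\varphi\circ S^+$ on $Y$.

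*Proof of Theorem B.* Choose $c<c'<c+2\pi$, with $c$ and $c'$ in two different zones. Realize (7) in a strip between $c$ and $c'$, and again in a strip between $c'$ and $c+2\pi$. Perturb the multiplier slightly to make the system nondegenerate. For all systems in a small neighbourhood $\mathcal U$, the two slow relations $\varphi_1,\varphi_2$ are $C^1$-close to (7). So $\varphi_2\circ\varphi_1$ has at least $l$ hyperbolic fixed points.

Take a transversal family in $\mathcal U$ and any $\tau_0$. Let $\alpha_1,\beta_1$ and $\alpha_2,\beta_2$ be the reference solutions of Section 3.3 for the two strips. Lemma 7(b) gives a sequence $(\tau_m,\varepsilon_m)\to(\tau_0,0)$ along which the other zones are non-resonant and
$$\beta_1(c')=\alpha_2(c'),\qquad\beta_2(c+2\pi)=\alpha_1(c)\pmod{2\pi}.$$
Apply (5) with the upper signs in the first strip and the lower signs in the second. We obtain
$$P\big(\alpha_1(c)+e^{-s/\varepsilon}\big)=\alpha_1(c)+e^{-\Phi_\varepsilon(s)/\varepsilon}\pmod{2\pi},$$
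where $\Phi_\varepsilon\to\varphi_2\circ\varphi_1$ in $C^1$ near the $l$ fixed points. So for large $m$ there are $l$ hyperbolic cycles of period one crossing the interior of a fixed canard segment.

Let $G_N\subset\mathcal U$ be the set of systems having $l$ such cycles for some $\varepsilon<1/N$. It is open by hyperbolicity. We have shown that it is dense in every transversal family inside $\mathcal U$. Every system of $\mathcal U$ lies in such a family, so $G_N$ is dense in $\mathcal U$ as well. The set $\bigcap_NG_N$ is residual, and hyperbolicity turns the values of $\varepsilon$ into intervals. ∎

*Proof of Theorem C.* Apply Lemma 7(b) to all zones, with $x_i^\pm$ passing through the points $J_i^\pm\cap M$. It gives systems arbitrarily close to a given one in which, for arbitrarily small $\varepsilon$, every zone has a trajectory joining the interiors of $J_i^-$ and $J_i^+$. This property is open in $(f,\varepsilon)$, so the preceding Baire argument applies.

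Conversely, by Lemmas 1(a) and 3, a zone that has grand canards along a sequence is resonant. For $\tau\notin E$ this cannot happen for two zones at once. ∎

### 3.7. Proof of Theorem D

Realize (7) in one strip, with $c'=c+2\pi$, and take a small open set of nondegenerate systems nearby. For each of them, $\varphi$ has a fixed point $s^*$ close to $L$. Also, $\varphi\circ\varphi$ has $l$ hyperbolic fixed points inside a compact interval $K$ lying to the right of $s^*$.

Let $\tau\notin E$, and use the coordinate $u=x-\alpha(c)$ on the section. Let $\Delta$ be $\beta(c+2\pi)-\alpha(c)$ reduced modulo $2\pi$. On the windows of Lemma 7(a), formula (5) reads
$$P(\pm e^{-s/\varepsilon})=\Delta\mp e^{-\varphi_\varepsilon(s)/\varepsilon}\pmod{2\pi}.\tag{8}$$
Let $\hat P$ be the lift of $P$ for which (8) with the upper signs is exact.

**Step 1.** *Choice of $\varepsilon$.*

For $q=2$, choose $\varepsilon$ in each window so that $\Delta=0$.

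Let $q\ge3$. Take $s_1<s^*$ close to $s^*$ and put $v=e^{-s_1/\varepsilon}$. Since $\varphi(s_1)>s_1$, for small $\varepsilon$ we have $\Delta-v<\hat P(v)<\Delta$. By monotonicity of $\hat P$, all iterates of $\Delta$ exceed $v$ if $\Delta\ge2v$, and all are negative if $\Delta\le0$.

If the number $\delta$ of Lemma 7 is small, these two cases occur at the two ends of a window. So each window contains an $\varepsilon$ with $\hat P^{q-2}(\Delta)=0$. For this $\varepsilon$, the points $u_j=\hat P^j(\Delta)$ satisfy
$$2e^{-s_1/\varepsilon}>\Delta=u_0>u_1>\dots>u_{q-2}=0.$$
The first inequality holds eventually for every fixed $s_1<s^*$.

Now take $s_2>s^*$ close to $s^*$. Since $\varphi(s_2)<s^*$, formula (8) gives $\hat P(e^{-s_2/\varepsilon})<0$. Hence $u_{q-3}>e^{-s_2/\varepsilon}$. Therefore all the points $u_0,\dots,u_{q-3}$ have depth $s^*+o(1)$.

**Step 2.** *The map $P^q$.*

Start from $u=e^{-s/\varepsilon}$ with $s\in K$. Since $\varphi(s)<s^*$, the term $\Delta$ in (8) is exponentially smaller than the other term. So the first image is negative, and its depth converges to $\varphi(s)$ in $C^1$. By (8), the second image is $\Delta+z$ with $z>0$, where the depth of $z$ converges to $\varphi(\varphi(s))>s^*$ in $C^1$. For $q=2$ this completes the return.

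For $q\ge3$, formula (5) gives $\hat P'(u_j)=e^{o(1)/\varepsilon}$ for $j\le q-3$. It also shows that $\varepsilon\log\hat P'$ has bounded derivative with respect to the depth. Hence $\hat P'$ is constant up to a factor $1+o(1)$ on any interval at $u_j$ that is exponentially shorter than $u_j$. By induction on $j$, the map $\Psi(z)=\hat P^{q-2}(\Delta+z)$ satisfies
$$\Psi(z)=ze^{o(1)/\varepsilon},\qquad z\Psi'(z)/\Psi(z)\to1.$$

So in all cases $P^q$, written in the depth coordinate on $K$, converges to $\varphi\circ\varphi$ in $C^1$. It therefore has $l$ hyperbolic fixed points. The other points of their orbits are negative or have depth $s^*+o(1)$. Hence the orbits are distinct and have period exactly $q$. They cross a fixed canard segment and persist for nearby $\varepsilon$.

Finally, the complement of $E$ is dense in every transversal family. So the Baire argument of Section 3.6, applied for each $q$, gives residuality. ∎

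## 4. Proof of the approximation lemmas

### 4.1. The transition map

*Proof of Lemma 4.* We let $\eta\in Y$ vary along the sequence and converge, so that all limits are uniform.

**Step 1.** *Convergence of the values.*

By Lemmas 1(a) and 3, the solution $x(\cdot\,;\eta)$ follows the unstable path through $r$ to the left of $\eta$, and the stable path through $a$ to the right. At $\eta$ it is bounded away from $\alpha$ and $\beta$. So Lemma 2 gives the first two limits, and Lemma 1(c) gives the third.

**Step 2.** *Exponential bounds.*

Put $\sigma=(y-\eta)/\varepsilon$ and $w=\exp\big(\varepsilon^{-1}\int_\eta^yf_x\,dy\big)$. The equation in variations gives
$$\partial_\eta x=-\varepsilon^{-1}f(\xi,\eta,\varepsilon)\,w.$$
On bounded intervals of $\sigma$, the solution converges to the solution $X(\sigma)$ of the fast equation with $X(0)=\xi$, which runs from $r$ to $a$. On such intervals $f(\xi,\eta,\varepsilon)w\to f_0(X)=dX/d\sigma$.

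There are $C,\kappa>0$ such that
$$w\le Ce^{-\kappa|\sigma|}\ \text{ on }[c,c'],\qquad|x-\beta|\le Ce^{-\kappa\sigma}\ \text{ on }[\eta,c'].\tag{9}$$
Indeed, fix a small $\delta>0$. For $0\le y-\eta\le\delta$, after a bounded fast time both $x$ and $\beta$ are trapped in a band where $f_x\le-\kappa$. The case $-\delta\le y-\eta\le0$ is symmetric. For $|y-\eta|\ge\delta$, Lemmas 1(c) and 2 give bounds of the form $e^{-\kappa'/\varepsilon}$, and these suffice because $|\sigma|=O(1/\varepsilon)$.

**Step 3.** *Convergence of the derivatives.*

By (9) and dominated convergence,
$$H'(\eta)=-f(\xi,\eta,\varepsilon)\int f_{xx}\,w\,d\sigma\ \longrightarrow\ -\int_{-\infty}^{\infty}\partial_x^2f_0(X)\,\frac{dX}{d\sigma}\,d\sigma=\lambda(r)-\lambda(a).$$
The limit equals $(S^+-S^-)'$.

Next consider
$$Q=\partial_\eta\big(-\varepsilon\log|x-\beta|\big)=\frac{f(\xi,\eta,\varepsilon)\,w}{x-\beta}.$$
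The derivative of $\log|Q|$ in $\sigma$ is the difference between $f_x$ on $x$ and its mean between $x$ and $\beta$. By (9), this difference is $O(e^{-\kappa\sigma})$, which is integrable.

For fixed $\sigma$ we have $Q\to f_0(X)/(X-a)$, and this ratio tends to $\lambda(a)$ as $\sigma\to+\infty$. Hence the value of $Q$ at $y=c'$ tends to $\lambda(a)=(S^-)'$. Reversing time gives the statement for $S^+$. ∎

### 4.2. The phases

*Proof of Lemma 5.* We work along a sequence with $\tau_m\to\tau$ and drop the index $i$. Let $z$ be the left end of the zone, and let $y^-<z$ be the ordinate of the point defining $\gamma=\gamma^-$. Changing $x$ to $-x$ if necessary, we assume that $f_0>0$ in the zone. Put
$$W(y)=\vartheta'(\gamma(c))\exp\Big(\frac1\varepsilon\int_y^cf_x\,dy\Big)>0.$$
We claim that for every continuous function $\psi$ on the torus,
$$\int_{y^-}^c\psi(\gamma(y),y)\,W\,dy\ \longrightarrow\ \int_z^c\frac1{T^2}\int_0^{2\pi}\frac\psi{f_0^2}\,dx\,dy.\tag{10}$$

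**Step 1.** *Away from the fold.*

Fix a small $\rho>0$. On $[y^-,z-\rho]$ the function $W$ is exponentially small, by Lemma 1(c).

On $[z+\rho,c]$ one turn in $x$ takes time $\varepsilon T(y)(1+o(1))$, and $dy=\varepsilon\,dx/f$. Hence the integral of a continuous function $\chi$ along $\gamma$, over any subinterval, converges uniformly to the integral of its average
$$\langle\chi\rangle=\frac1T\int_0^{2\pi}\frac{\chi}{f_0}\,dx.$$
Since $\langle\partial_yf_0/f_0\rangle=-T'/T$, identity (4) gives
$$W(y)=\frac{1+o(1)}{T(y)\,f_0(\gamma(y),y)}.\tag{11}$$
Averaging once more gives (10) with both integrals restricted to $[z+\rho,c]$.

**Step 2.** *Near the fold.*

On the fibre $y=z$, the function $f_0$ is positive except at the fold, and at the fold $\partial_yf_0>0$. So there are $K,\kappa>0$ such that $f_y+Kf\ge\kappa$ on a fixed neighbourhood of this fibre, for all large $m$.

Along $\gamma$ we have $df/dy=f_xf/\varepsilon+f_y$ and $dW/dy=-f_xW/\varepsilon$. Therefore
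$$\frac d{dy}\big(e^{K(y-z)}fW\big)=e^{K(y-z)}(f_y+Kf)\,W\ge\kappa\,e^{K(y-z)}W.$$
Integrate this over $[z-\rho,z+\rho]$. By Step 1, $fW$ tends to $0$ at the left end and to $1/T(z+\rho)$ at the right end. Thus
$$\limsup\int_{z-\rho}^{z+\rho}W\,dy\le\frac C{T(z+\rho)},$$
with $C$ independent of $\rho$. The right-hand side tends to zero with $\rho$, since $T(y)\to\infty$ as $y\to z$. This proves (10), including the convergence of the limit integral. The case $\psi=1$ shows that (10) remains true when $\psi$ is replaced by a uniformly convergent sequence of functions.

**Step 3.** *Conclusion.*

Write the equation as $x'=Rf(x,y,1/R;\tau)$ and differentiate with respect to the parameters:
$$\partial_R\,\vartheta(\gamma(c))=\int_{y^-}^c(f-\varepsilon f_\varepsilon)\,W\,dy,\qquad\partial_\tau\,\vartheta(\gamma(c))=R\int_{y^-}^c\partial_\tau f\;W\,dy+O(1).$$
The term $O(1)$ comes from the dependence of $\vartheta$ on $\tau$. It is bounded because $\partial_\tau\vartheta$ is periodic in $x$.

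Apply (10) with $\psi=f_0$ and with $\psi=\partial_\tau f_0$. The time-reversed argument for $-\vartheta(\gamma^+(c))$ supplies the integrals over the rest of the zone. We find that $\partial_R\theta\to A$, and that $R^{-1}\partial_\tau\theta$ converges to the right-hand side of (3), locally uniformly in $\tau$.

Integrating the first limit in $R$ gives $\theta/R\to A$. So the functions $\theta/R$ converge in $C^1$ with respect to $\tau$. Hence $A$ is $C^1$, and (3) holds. ∎

## 5. Conjectures on finiteness

Theorems B and D exclude bounds in terms of the slow curve. They do not exclude bounds that depend on the individual system, and we have proved no such bounds. We expect the following.

**Conjecture 1.** *For an open dense set of systems, the number of limit cycles of period one stays bounded as $\varepsilon\to0$, even if several zones are resonant.*

**Conjecture 2.** *For almost every system and every $q$, the number of limit cycles of period $q$ stays bounded as $\varepsilon\to0$.*

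Both questions involve trajectories that make several canard jumps. Some of these jumps may occur arbitrarily close to folds, where Lemma 4 does not apply.

## References

[DR] F. Dumortier, R. Roussarie, *Multi-layer canard cycles and translated power functions*, J. Differential Equations 244 (2008), 1329–1358.

[GI] J. Guckenheimer, Yu. Ilyashenko, *The duck and the devil: canards on the staircase*, Moscow Math. J. 1 (2001), 27–47.

[HJ] R. Huzak, H. Jardón-Kojakhmetov, *Slow-fast torus knots*, arXiv:2103.05989.

[KRS] V. Kleptsyn, O. Romaskevich, I. Schurov, *Josephson effect and slow-fast systems* (in Russian), arXiv:1305.6755.

[MR] L. Mamouhdi, R. Roussarie, *Canard cycles of finite codimension with two breaking parameters*, Qual. Theory Dyn. Syst. 11 (2012), 167–198.

[S1] I. Schurov, *Ducks on the torus: existence and uniqueness*, J. Dyn. Control Syst. 16 (2010), 267–300; arXiv:0910.1888.

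[S2] I. Schurov, *Duck farming on the two-torus: multiple canard cycles in generic slow-fast systems*, arXiv:1008.0133. Detailed proofs appear in *Canard cycles in generic fast-slow systems on the torus*, Trans. Moscow Math. Soc. (2010), 175–207.

[Sh] I. Shilin, *Generic families of circle diffeomorphisms have many coexisting periodic orbits*, arXiv:2604.16125.

[SS] I. Schurov, N. Solodovnikov, *Duck factory on the two-torus: multiple canard cycles without geometric constraints*, arXiv:1405.3251.
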